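\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\begin{document}

\begin{center}
{\large\bf Edge Currents and the Magnetic Neumann Ground State Energy:\\
Reentrant Corners and Convex Obstacles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The onset of superconductivity in a sample with corners is governed by the
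Neumann Laplacian with a constant magnetic field $B$ on an infinite sector.
For the half-plane, its spectrum begins at $\Theta_0B$, where $\Theta_0$ is
the de Gennes constant. Bonnaillie conjectured that the same holds for every
opening angle between $\pi$ and $2\pi$, so that a reentrant corner binds no
state below the edge spectrum. We prove this. More generally, the lower bound
$\Theta_0B$ holds outside every closed convex set, in two and three
dimensions, and in the plane we obtain a Hardy-type remainder that involves
the curvature. The proof uses the edge current of the straight edge as a
multiplier in a local commutator identity. The same identity gives an
explicit lower bound for convex corners, of the correct order near the flat
angle. It also gives a lower bound for any union of discs of radius $R$,
and shows that a single disc has the lowest energy among such regions when
$BR^2\le2$.
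\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

When the magnetic field applied to a type-II superconductor is lowered,
superconductivity first appears at the boundary of the sample. The field at
which this happens is determined by the bottom of the spectrum of the Landau
Hamiltonian with Neumann boundary conditions. The states responsible for it
are edge states, whose energy lies below the lowest Landau level. This energy
depends on the shape of the edge, and corners have the strongest effect.

Let $\Omega\subset\R^2$ be open. We take $A(x,y)=(-y,0)$, so that
$\curl A=1$, and we write $\nabla_A=\nabla-iA$. The operator $H_\Omega$ is the
self-adjoint operator on $L^2(\Omega)$ associated with the form
\begin{equation}
q_\Omega(u)=\int_\Omega|\nabla_Au|^2,\qquad
D(q_\Omega)=\{u\in L^2(\Omega)\;|\;\nabla_Au\in L^2(\Omega)\}.
\end{equation}
We put $\lambda(\Omega)=\inf\sigma(H_\Omega)$. For a field of strength $B>0$,
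the bottom of the spectrum is $B\lambda(\sqrt B\,\Omega)$, so nothing is lost
by taking $B=1$.

For the half-plane $y>0$, the Fourier transform along the edge leads to the
fibered operators
\begin{equation}
h_0(k)=-\frac{d^2}{dt^2}+(t-k)^2\quad\mbox{on }L^2(0,\infty),
\end{equation}
with a Neumann condition at $t=0$. Let $\omega(k)$ be the lowest dispersion
curve. It is analytic, it tends to infinity as $k\to-\infty$, and it attains
its minimum at a point $\xi$. The minimum is the {\it de Gennes constant}
\begin{equation}
\Theta_0=\omega(\xi)\in(0,1),\qquad \Theta_0\approx0.59,
\end{equation}
see \cite{DH} and \cite[Chapter 3]{FH}. We denote by $f>0$ the normalized
ground state of $h_0(\xi)$.

A corner of opening $\alpha\in(0,2\pi]$ is modeled by the sector
$\Gamma_\alpha=\{r>0,\ 0<\theta<\alpha\}$. Its essential spectrum begins at
$\Theta_0$, so that $\mu(\alpha)\equiv\lambda(\Gamma_\alpha)\le\Theta_0$. The
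corner binds a state below the edge spectrum exactly when this inequality is
strict. On the basis of numerical computations, it was conjectured in
\cite{Bon,BDMV} that $\mu$ is strictly increasing on $(0,\pi]$, and that
\begin{equation}\label{conj}
\mu(\alpha)=\Theta_0\qquad\mbox{for }\pi\le\alpha<2\pi .
\end{equation}
The main purpose of this paper is to prove (\ref{conj}). We do not prove the
monotonicity on $(0,\pi]$. Our results concern three geometries.

\begin{enumerate}
\item Convex Obstacles: If $K$ is closed and convex, then
$\lambda(\R^2\setminus K)\ge\Theta_0$, with a remainder given by the curvature
of the curves parallel to $\partial K$ (Theorem \ref{th-obst}). The bound
$\Theta_0$ also holds in $\R^3$ (Corollary \ref{cor-3d}).
\item Corners (Theorem \ref{th-corner}):
\begin{enumerate}
\item For $\pi\le\alpha\le2\pi$, the spectrum of $H_{\Gamma_\alpha}$ is
$[\Theta_0,\infty)$, and $\Theta_0$ is not an eigenvalue.
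\item For $0<\alpha<\pi$, we have
$\mu(\alpha)\ge\Theta_0-(1-\Theta_0)\cot^2(\alpha/2)$.
\end{enumerate}
\item Unions of Discs: If $\Omega$ is any union of open discs of radius $R$,
then $\lambda(\Omega)$ is at least the minimum of the lowest dispersion curve
of one such disc (Theorem \ref{th-disc}).
\end{enumerate}

The method shares two steps with the treatment of edge currents by Hislop and Soccorsi
\cite{HS}. They express the current of a fiber eigenfunction as the slope of
the dispersion curve, by the Feynman-Hellmann Theorem, and they use a
commutator to convert it into a trace of the eigenfunction on the edge. We
apply both steps at the bottom of the curve, and we take the trace at an
arbitrary depth $t$. Put
\begin{equation}\label{defpw}
p(t)=t-\xi,\qquad w(t)=-\frac{f'(t)}{f(t)},\qquad
\psi(t)=\int_t^\infty p(s)f(s)^2\,ds .
\end{equation}
The function $\psi(t)$ is the current that flows at depth greater than $t$.
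The total current vanishes, since
\begin{equation}\label{FHf}
2\psi(0)=-\omega'(\xi)=0 .
\end{equation}
The expectation of the commutator $[\,d/dt,h_0(\xi)]=2p$ over $(t,\infty)$
gives the trace formula
\begin{equation}\label{trace}
2\psi(t)=f'(t)^2-\big(p(t)^2-\Theta_0\big)f(t)^2 .
\end{equation}
Indeed, both sides vanish at infinity and have derivative $-2pf^2$. We now
define
\begin{equation}\label{defeta}
\eta=\frac{2\psi}{f^2},\qquad g=w-\eta p .
\end{equation}
We let $t$ be the distance to the edge, and we use $\eta(t)$ and $g(t)$ as
multipliers. This produces an exact identity
\begin{equation}\label{idea}
q_\Omega(u)-\Theta_0\|u\|^2=\int_\Omega Q(u)+\int_\Omega g(t)\,|u|^2\,\Delta t .
\end{equation}
The quadratic expression $Q(u)$ is nonnegative because $0\le\eta<1$. The
geometry enters only through $\Delta t$, which is nonnegative outside a convex
set. Finally, the trace formula (\ref{trace}) and a comparison with the lowest
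Landau level show that $g>0$.

\subsection{Related Papers}

Jadallah \cite{Jad} and Pan \cite{Pan} studied the right angle. Bonnaillie
\cite{Bon} treated general sectors. She located the essential spectrum,
proved that $\mu(\alpha)<\Theta_0$ for $\alpha\le\pi/2$, and showed that
$\alpha\mu(\alpha)$ is increasing. For $\alpha>\pi$, the last fact gives
$\mu(\alpha)\ge\pi\Theta_0/\alpha$. Exner, Lotoreichik, and P\'erez-Obiol
\cite{ELP} enlarged the range of angles with a bound state. Bonnaillie-No\"el,
Fournais, Kachmar, and Raymond \cite{BFKR} proved an upper bound
$\mu(\alpha)\le\Theta_0-c(\pi-\alpha)^2$, with $c>0$, for $\alpha$ slightly
less than $\pi$. We understand that recent work of Kachmar and Sundqvist
obtains a bound state for every $\alpha<\pi$; we make no use of it. These
existence results are upper bounds, whereas (\ref{conj}) requires a sharp
lower bound. We know of no earlier proof of (\ref{conj}) for any angle
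$\alpha>\pi$.

The sector operators determine the low eigenvalues of polygons in strong
fields \cite{BD}, and the third critical field of samples with corners
\cite{BF}. By Theorem \ref{th-corner}, the model operator at a reentrant
vertex contributes no level below $\Theta_0$. For smooth domains, the
influence of the curvature in strong fields was found by Helffer and Morame
\cite{HM}. Lower bounds valid for all field strengths are given in
\cite{EKP,CLPS}. In particular, Colbois, L\'ena, Provenzano, and Savo
\cite{CLPS} obtain a bound in terms of the rolling radius for simply connected
domains, up to a universal constant. Theorem \ref{th-disc} needs no assumption
on topology or smoothness, and it is optimal for $BR^2\le2$.

The closest antecedent of our method is the work of Correggi and Rougerie
\cite{CR} on surface superconductivity. They integrate the primitive of the
boundary current against the vorticity, and they prove that this primitive is
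dominated by the density. Our inequality $\eta<1$ is the linear version of
their positivity result. They work asymptotically, in boundary coordinates
along a smooth edge. What we add is a gauge-invariant identity that needs no
coordinates, together with the exact curvature term in (\ref{idea}) and its
sign. The formula (\ref{trace}) at $t=0$ goes back to Dauge and Helffer
\cite{DH}. The use of the sign of the Laplacian of a distance function is
familiar from Hardy inequalities, cf.\ \cite{BFT}.

\subsection{Contents}

Section 2 contains the commutator identity and the results for convex
obstacles. Corners are treated in section 3, and unions of discs in section 4.
Two appendices, in sections 5 and 6, establish the pointwise bounds on the
edge currents of the half-plane and of the disc.

\section{The Exterior of a Convex Obstacle}

Throughout this section, $K\subset\R^2$ is a nonempty, closed, convex set with
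$K\ne\R^2$. We write $\Omega=\R^2\setminus K$ and $t=\dist(\cdot,K)$. The
function $t$ is convex. In $\Omega$ it is locally $C^{1,1}$, and
\begin{equation}
|\nabla t|=1,\qquad 0\le\Delta t\le 1/t .
\end{equation}
The function $\Delta t$ is the curvature of the level curves of $t$.

\subsection{The Main Results for Convex Obstacles}

\begin{theorem}\label{th-obst}
The function $g$ defined in (\ref{defeta}) is strictly positive on
$(0,\infty)$, and every $u\in D(q_\Omega)$ satisfies
\begin{equation}\label{hardy}
q_\Omega(u)\ge\Theta_0\|u\|^2+\int_\Omega g(t)\,|u|^2\,\Delta t .
\end{equation}
In particular, $\lambda(\Omega)\ge\Theta_0$. If $K$ is compact with nonempty
interior, then $\lambda(\Omega)>\Theta_0$.
\end{theorem}

The weight $g$ reproduces the known first-order effect of curvature. The
moment identity $\int_0^\infty p^3f^2=f(0)^2/6$ of \cite[Chapter 3]{FH} gives
$\int_0^\infty gf^2=f(0)^2/3$, and this is the coefficient of the curvature in
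the expansion of \cite{HM}.

\begin{corollary}\label{cor-3d}
Let $\mathcal K\subset\R^3$ be a closed, convex, proper subset. The Neumann
Laplacian on $\R^3\setminus\mathcal K$, with a constant magnetic field of unit
strength and any direction, is bounded from below by $\Theta_0$.
\end{corollary}

This applies, for example, to all reentrant wedges.

\subsection{Proof of Theorem \ref{th-obst}}

\step{STEP 1: A Local Commutator Identity}

We state the identity in a form that also covers the disc. Let $\lambda\in\R$,
and let $a,p,w,\eta$ be smooth real functions on an open interval $I$ such
that
\begin{equation}\label{system}
p'+ap=1,\qquad w'+aw=w^2-p^2+\lambda,\qquad \eta'=2(\eta w-p).
\end{equation}
We put $g=w-\eta p$. Differentiating and using (\ref{system}), we find
\begin{equation}\label{gprime}
g'+ag=w^2+p^2-2\eta wp+\lambda-\eta .
\end{equation}
The functions (\ref{defpw}) and (\ref{defeta}) satisfy (\ref{system}) with
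$a=0$ and $\lambda=\Theta_0$.

Let $O\subset\R^2$ be open. Let $t:O\to I$ be any locally Lipschitz function
such that $|\nabla t|=1$ almost everywhere and $\Delta t$ is a Radon measure.
We use the positively oriented frame $(\tau,n)$ with $n=\nabla t$ and
$\tau=(n_2,-n_1)$. For $u\in C^\infty(O)$, we define
\begin{equation}
\rho=|u|^2,\qquad j=\im(\bar u\nabla_Au),\qquad
P=-i\,\tau\cdot\nabla_Au,\qquad N=n\cdot\nabla_Au,
\end{equation}
and, with all the coefficients evaluated at $t$,
\begin{equation}\label{defQ}
Q(u)=|N+wu|^2+|P-pu|^2+2\eta\re\big(\overline{(P-pu)}\,(N+wu)\big).
\end{equation}

\begin{lemma}\label{lem-id}
For every Lipschitz function $\chi$ with compact support in $O$, we have
\begin{equation}\label{ident}
\int\chi\big(|\nabla_Au|^2-\lambda\rho\big)
=\int\chi\,Q(u)+\int\chi\,g\rho\,(\Delta t-a)+\mathcal E(\chi),
\end{equation}
where
\begin{equation}\label{error}
|\mathcal E(\chi)|\le\int|\nabla\chi|\,\big(|\eta|\,|u|\,|\nabla_Au|+|g|\,|u|^2\big).
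\end{equation}
\end{lemma}

\pf
1. The two components of $\nabla_A$ satisfy
$[\nabla_{A,1},\nabla_{A,2}]=-i$. Hence
\begin{equation}\label{curlj}
\curl j=2\im\big(\overline{\nabla_{A,1}u}\;\nabla_{A,2}u\big)-\rho
=-2\re(\bar PN)-\rho .
\end{equation}
The second equality holds because the imaginary part is unchanged by a
rotation of the frame. We also have $j\cdot\tau=\re(\bar uP)$ and
$n\cdot\nabla\rho=2\re(\bar uN)$. It follows that, in the sense of
distributions,
\begin{align}
-\curl(\eta j)&=2\eta\re(\bar PN)+\eta\rho+\eta'\re(\bar uP),\label{curl2}\\
\dive(g\rho n)&=2g\re(\bar uN)+g'\rho+g\rho\,\Delta t.\label{div2}
\end{align}

\noindent
2. We expand (\ref{defQ}), and we use $|\nabla_Au|^2=|P|^2+|N|^2$, the
definition of $g$, and the last equation of (\ref{system}). This gives
\begin{align*}
Q(u)={}&|\nabla_Au|^2+2\eta\re(\bar PN)+\eta'\re(\bar uP)+2g\re(\bar uN)\\
&+(w^2+p^2-2\eta wp)\rho .
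\end{align*}
By (\ref{gprime}), the coefficient of $\rho$ equals $g'+ag+\eta-\lambda$.
Comparing with (\ref{curl2}) and (\ref{div2}), we obtain
\[
|\nabla_Au|^2-\lambda\rho
=Q(u)+g\rho\,(\Delta t-a)+\curl(\eta j)-\dive(g\rho n).
\]
We test this against $\chi$ and integrate the last two terms by parts. The
resulting term $\mathcal E(\chi)$ satisfies (\ref{error}). $\Box$

\medskip
Completing the square in (\ref{defQ}), we note that
\begin{equation}\label{square}
Q(u)=|N+wu+\eta(P-pu)|^2+(1-\eta^2)\,|P-pu|^2 .
\end{equation}
The lemma uses only that $\curl A=1$ on $O$. Consequently, the lower bounds in
the plane are unaffected by additional magnetic fluxes through the holes of
the region.

\step{STEP 2: Pointwise Bounds on the Edge Current}

We now take the functions (\ref{defpw}) and (\ref{defeta}). They are smooth on
$[0,\infty)$. The Neumann condition and (\ref{FHf}) give $\eta(0)=g(0)=0$.
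Proposition \ref{prop-flat} in Appendix 1 shows that, for $t>0$,
\begin{equation}\label{bounds}
0<\eta<1,\qquad g>0,\qquad g^2\le(1-\Theta_0)(1-\eta^2).
\end{equation}
Therefore $Q(u)\ge0$, by (\ref{square}), and
\begin{equation}\label{vanish}
\eta(t)+g(t)\le C\min(t,1).
\end{equation}

\step{STEP 3: Removal of the Cutoff}

By the Meyers-Serrin argument, that is, a partition of unity followed by
mollification, $C^\infty(\Omega)\cap D(q_\Omega)$ is a form core. This holds
for every open set. Let $u$ belong to this core. Let $\vartheta(s)$ be equal
to $0$ for $s\le1$, to $s-1$ for $1\le s\le2$, and to $1$ for $s\ge2$. We
apply Lemma \ref{lem-id} with
\begin{equation}\label{cutoff}
\chi_\varepsilon(z)=\vartheta\big(t(z)/\varepsilon\big)\,
\big(1-\vartheta(\varepsilon|z|)\big),\qquad z\in\Omega .
\end{equation}
These functions increase to $1$ as $\varepsilon$ decreases to $0$. The
function $\mathcal F=|u||\nabla_Au|+|u|^2$ is integrable, so (\ref{error}) and
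(\ref{vanish}) give
\begin{equation}\label{errlim}
|\mathcal E(\chi_\varepsilon)|\le C\int_{\{t<2\varepsilon\}}\mathcal F
+C\varepsilon\int_\Omega\mathcal F\longrightarrow0 .
\end{equation}
By monotone convergence, we obtain the identity (\ref{idea}). Since
$Q(u)\ge0$, this proves (\ref{hardy}) on the core. Fatou's Lemma extends it to
all of $D(q_\Omega)$.

\step{STEP 4: The Case of Equality}

Suppose that $\Omega$ is connected and that $H_\Omega u=\Theta_0u$. The
function $u$ is smooth in $\Omega$, so (\ref{idea}) applies, and both terms on
its right side vanish. By (\ref{square}), we have $P=pu$ and $N=-wu$. Hence
$\nabla\rho=-2w\rho\,\nabla t$, which means that
\begin{equation}\label{equality}
|u|=c\,f(t)\quad\mbox{for some constant }c\ge0 .
\end{equation}

Now let $K$ be compact with nonempty interior. Integrating (\ref{curlj}) in a
fixed frame shows that $q_\Omega(v)\ge\|v\|^2$ for $v\in C_0^\infty(\Omega)$.
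A partition of unity, and the Rellich Theorem near the Lipschitz boundary
$\partial K$, then show that the essential spectrum lies in $[1,\infty)$. If
$\lambda(\Omega)=\Theta_0$, there is therefore an eigenfunction, and it
satisfies (\ref{equality}) with $c>0$. The last term of (\ref{idea}) vanishes,
so $\Delta t=0$ in $\Omega$. This is impossible, since the flux of $\nabla t$
through the circle $|z|=r$ tends to infinity with $r$. $\Box$

\medskip
\noindent
{\bf Proof of Corollary \ref{cor-3d}.}
We choose the third axis along the field, with vector potential $(-y,0,0)$,
and we drop the derivative in the third variable from the quadratic form. Each
horizontal section of $\mathcal K$ is closed and convex. Theorem \ref{th-obst}
applies to each nonempty proper section, and for an empty section the lower
bound is $1>\Theta_0$. We integrate over the third variable. $\Box$

\section{Reentrant and Convex Corners}

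We now turn to the sectors $\Gamma_\alpha$. The first part of the next theorem
proves the conjecture (\ref{conj}). It includes the slit plane,
$\alpha=2\pi$.

\begin{theorem}\label{th-corner}
\begin{enumerate}
\item Let $\pi\le\alpha\le2\pi$. Then
$\sigma(H_{\Gamma_\alpha})=[\Theta_0,\infty)$, and $\Theta_0$ is not an
eigenvalue. Moreover, every $u\in D(q_{\Gamma_\alpha})$ satisfies
\begin{equation}\label{fan}
q_{\Gamma_\alpha}(u)\ge\Theta_0\|u\|^2
+\int_{\pi/2}^{\alpha-\pi/2}\int_0^\infty g(r)\,|u|^2\,dr\,d\theta .
\end{equation}
\item Let $0<\alpha<\pi$. Then
\begin{equation}\label{convexlb}
\mu(\alpha)\ge\Theta_0-(1-\Theta_0)\cot^2(\alpha/2).
\end{equation}
\end{enumerate}
\end{theorem}

Together with the upper bound of \cite{BFKR}, the estimate (\ref{convexlb})
shows that the binding energy $\Theta_0-\mu(\alpha)$ is exactly of order
$(\pi-\alpha)^2$ as $\alpha$ increases to $\pi$.

\medskip
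\pf
1. For $\alpha\ge\pi$, the complement of $\Gamma_\alpha$ is a closed convex
sector or a ray. In the region $\pi/2<\theta<\alpha-\pi/2$, we have $t=r$ and
$\Delta t=1/r$. Elsewhere $\Delta t=0$ almost everywhere. So (\ref{fan}) is a
case of (\ref{hardy}). An eigenfunction with eigenvalue $\Theta_0$ would
satisfy (\ref{equality}) with $c>0$. There is none, because $f(t)$ is not
square integrable on $\Gamma_\alpha$.

It remains to show that the spectrum contains $[\Theta_0,\infty)$. Let $f_k$
be the ground state of $h_0(k)$, and let $\zeta\in C_0^\infty(1,2)$ be
nonzero. We put
\[
u_L(x,y)=e^{-ikx}f_k(y)\,\zeta(x/L)\quad\mbox{for }y>0,
\]
and $u_L=0$ in the rest of $\Gamma_\alpha$. This function lies in the operator
domain, and $\|(H_{\Gamma_\alpha}-\omega(k))u_L\|\le CL^{-1}\|u_L\|$. Hence the
spectrum contains the range of $\omega$, which is $[\Theta_0,\infty)$.

\smallskip
\noindent
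2. Let $\beta=\alpha/2<\pi/2$. After a rotation and a change of gauge, the
sector is $\{|y|<x\tan\beta\}$. The distance to its boundary is
\[
t=x\sin\beta-|y|\cos\beta,\qquad\mbox{so that}\qquad
\Delta t=-2\cos\beta\;\delta(y).
\]
Let $u$ be smooth and in the form domain. For each $t>0$, the level curve
consists of two half-lines that start at the same point of the bisector. Let
$\phi_{\pm,t}(s)$ be the restrictions of $|u|$ to these half-lines, where
$s\ge0$ is the arc length. The area element is $ds\,dt$. For almost every $t$,
these functions lie in $H^1(0,\infty)$, so that
\begin{equation}\label{1d}
\phi_{\pm,t}(0)^2\le2\,\|\phi_{\pm,t}\|\,\|\phi_{\pm,t}'\| .
\end{equation}
Since $|\nabla|u||\le|\nabla_Au|$, the right side is integrable in $t$. We may
therefore pass to the limit in (\ref{ident}) with the cutoff (\ref{cutoff}),
exactly as in (\ref{errlim}). Along the bisector, $dx=dt/\sin\beta$. We obtain
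\begin{equation}\label{idcorner}
q_{\Gamma_\alpha}(u)-\Theta_0\|u\|^2
=\int Q(u)-\cot\beta\sum_\pm\int_0^\infty g(t)\,\phi_{\pm,t}(0)^2\,dt .
\end{equation}
Because $p$ is real, we have
$|u|\,\big|\tau\cdot\nabla|u|\big|=|\im(\bar u(P-pu))|$. So (\ref{square})
implies that
\[
\int Q(u)\ge\sum_\pm\int_0^\infty(1-\eta^2)\,\|\phi_{\pm,t}'\|^2\,dt .
\]
On the other hand, (\ref{1d}) and (\ref{bounds}) give
\begin{align*}
\cot\beta\;g\,\phi_{\pm,t}(0)^2
&\le(1-\eta^2)\|\phi_{\pm,t}'\|^2
+\cot^2\beta\,\frac{g^2}{1-\eta^2}\,\|\phi_{\pm,t}\|^2\\
&\le(1-\eta^2)\|\phi_{\pm,t}'\|^2+(1-\Theta_0)\cot^2\beta\,\|\phi_{\pm,t}\|^2 .
\end{align*}
Inserting these two estimates in (\ref{idcorner}) proves (\ref{convexlb}).
$\Box$

\section{More General Boundaries: Unions of Discs}

The exterior of a convex set is a union of half-planes. We now replace the
half-planes by discs of a fixed radius $R$. The resulting class contains every
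smooth domain that satisfies the interior ball condition with radius $R$. It
also allows holes and reentrant corners.

The fibers of the disc $D_R$ are labeled by the angular momentum $m$, which we
allow to be any nonnegative real number. The lowest dispersion curve is
\begin{equation}\label{omegaR}
\omega_R(m)=\inf_{\phi\ne0}
\frac{\int_0^R\big(\phi'(r)^2+(m/r-r/2)^2\phi(r)^2\big)\,r\,dr}
{\int_0^R\phi(r)^2\,r\,dr},
\end{equation}
where the infimum is over real functions of finite energy. Separation of
variables gives $\lambda(D_R)=\min\{\omega_R(m)\;|\;m=0,1,2,\ldots\}$.

\begin{theorem}\label{th-disc}
Let $\Omega$ be any union of open discs of radius $R$. Then
\begin{equation}\label{disclb}
\lambda(\Omega)\ge\min_{m\ge0}\omega_R(m).
\end{equation}
Equality holds for $\Omega=D_R$ whenever the minimum is attained at an
integer. Furthermore, if $R^2\le2$, then
$\lambda(\Omega)\ge\lambda(D_R)=\omega_R(0)$.
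\end{theorem}

For a field of strength $B$, the last condition reads $BR^2\le2$.

\medskip
\pf
1. We call $m\ge0$ {\it admissible} if it satisfies the condition (\ref{adm})
of Appendix 2. By Lemma \ref{lem-adm}, the minimum in (\ref{disclb}) is
attained at an admissible value, and $m=0$ is admissible if $R^2\le2$. All the
assertions therefore follow if we prove that $\lambda(\Omega)\ge\omega_R(m)$
for each admissible $m$.

The set $\Omega$ is an increasing union of sets $\Omega_l$, each of which is a
finite union of discs of radius $R$. For $u\in D(q_\Omega)$, we have
$q_\Omega(u)\ge q_{\Omega_l}(u)$ and $\|u\|_{L^2(\Omega_l)}\to\|u\|$. So we may
assume that the set $Z$ of centers is finite.

\smallskip
\noindent
2. We put $d=\dist(\cdot,Z)$, $O=\Omega\setminus Z$, and $t=R-d$. The function
$t$ is the maximum of the functions $R-|z-c|$, for $c\in Z$. In each open
Voronoi cell, $\Delta t=-1/d$. Along the edges of the cells, the jump in the
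normal derivative of this maximum is nonnegative. Hence, as measures on $O$,
\begin{equation}\label{lapl}
\Delta t-a(t)\ge0,\qquad\mbox{where }a(t)=-\frac1{R-t}.
\end{equation}

We apply Lemma \ref{lem-id} with $\lambda=\omega_R(m)$ and with the functions
of Appendix 2. By Proposition \ref{prop-disc}, we have $0<\eta<1$ and $g>0$.
The first two terms on the right of (\ref{ident}) are then nonnegative for
$\chi\ge0$. We take $u$ smooth and in the form domain, and
$\chi_\varepsilon=\vartheta(t/\varepsilon)\,\vartheta(d/\varepsilon)$.

Near $\partial\Omega$, the functions $\eta$ and $g$ are $\mathcal O(t)$, so the
error tends to zero there as in (\ref{errlim}). Near $Z$, the functions
$\eta$, $g$, $u$, and $\nabla_Au$ are bounded, so the error there is
$\mathcal O(\varepsilon)$. Letting $\varepsilon\to0$, we find
$q_\Omega(u)\ge\omega_R(m)\|u\|^2$. This extends to $D(q_\Omega)$ by density.
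$\Box$

\section{Appendix 1: Pointwise Bounds for the Edge Current of the Half-Plane}

We use the notation (\ref{defpw}) and (\ref{defeta}). The functions $f$ and
$f'$ decay faster than any exponential, and the eigenvalue equation is
equivalent to
\begin{equation}\label{ricc}
w'=w^2-p^2+\Theta_0,\qquad w(0)=0 .
\end{equation}
We also put $v=w-p$. This function would vanish identically if $f$ were the
Gaussian $e^{-p^2/2}$ of the lowest Landau level.

\begin{proposition}\label{prop-flat}
For all $t>0$, we have
\[
0<\eta<1,\qquad g>0,\qquad g^2\le(1-\Theta_0)(1-\eta^2).
\]
\end{proposition}

\pf
1. The derivative $\psi'=-pf^2$ changes sign at most once, from positive to
negative, and $\psi(0)=\psi(\infty)=0$. Hence $\psi>0$ and $\eta>0$ on
$(0,\infty)$. By (\ref{ricc}), the trace formula (\ref{trace}) says that
\begin{equation}\label{etaw}
\eta=w' .
\end{equation}
Consequently, $w>0$ on $(0,\infty)$.

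\smallskip
\noindent
2. From (\ref{ricc}) and the definition of $\eta$, we compute
\[
(f^2v)'=-(v^2+1-\Theta_0)f^2,\qquad \big((1-\eta)f^2\big)'=-2vf^2 .
\]
Both $f^2v$ and $(1-\eta)f^2$ vanish at infinity. Since $\Theta_0<1$, the
first equation gives $v>0$. The second then gives
\begin{equation}\label{oneminus}
(1-\eta(t))f(t)^2=2\int_t^\infty vf^2>0 .
\end{equation}
Where $p\le0$, we have $g\ge w>0$. Where $p>0$, we have $g=v+(1-\eta)p>0$.
This proves the first two assertions.

\smallskip
\noindent
3. We next show that
\begin{equation}\label{gp}
gp\le(1-\Theta_0)\,\eta .
\end{equation}
This is clear if $p(t)\le0$, so we assume $p(t)>0$. The function $v$ is
decreasing, since $v'=\eta-1$. For $s\ge t$, we have $w(s)>p(s)\ge p(t)$.
Hence (\ref{oneminus}) gives
\[
(1-\eta(t))f(t)^2\le\frac{v(t)}{p(t)}\int_t^\infty2wf^2
=\frac{v(t)}{p(t)}\,f(t)^2 .
\]
Thus $(1-\eta)p\le v$, and so $g\le2v$. By (\ref{ricc}) and (\ref{etaw}), we
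have $\eta=v^2+2vp+\Theta_0$. Therefore
$gp\le2vp\le\eta-\Theta_0\le(1-\Theta_0)\eta$, which is (\ref{gp}). In
particular, $g(t)\to0$ as $t\to\infty$.

\smallskip
\noindent
4. Differentiating $\eta'=2(\eta w-p)$ and using (\ref{etaw}), we obtain
\[
(f^2\eta')'=-2(1-\eta^2)f^2<0 .
\]
Since $|f^2\eta'|\le2|ff'|+2|p|f^2$ tends to zero at infinity, it follows that
$\eta'>0$. By (\ref{etaw}), we also have $g'=-\eta'p$. The function
$D=(1-\Theta_0)(1-\eta^2)-g^2$ therefore satisfies
\[
D'=2\eta'\big(gp-(1-\Theta_0)\eta\big)\le0 .
\]
Because $g\to0$ and $0<\eta<1$, the limit of $D$ at infinity is nonnegative.
Hence $D\ge0$. $\Box$

\section{Appendix 2: Pointwise Bounds for the Edge Current of the Disc}

In this appendix, we fix $R$ and, for $m\ge0$, we write
\[
\lambda=\omega_R(m),\qquad p=\frac mr-\frac r2 .
\]
We now let $f>0$ denote the minimizer in (\ref{omegaR}). It solves
\[
(rf_r)_r=r(p^2-\lambda)f,\qquad f_r(R)=0 .
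\]
By the Frobenius method and the finiteness of the energy, $f$ is $r^m$ times
an even analytic function that is positive at $r=0$. We say that $m$ is
admissible if
\begin{equation}\label{adm}
\lambda<1\quad\mbox{and}\quad f(0)^2+2\int_0^Rpf^2\,dr\ge0,
\quad\mbox{with equality if }m>0 .
\end{equation}
The second condition plays the role of (\ref{FHf}).

\begin{lemma}\label{lem-adm}
The function $\omega_R$ attains its minimum on $[0,\infty)$, and every
minimizer is admissible. If $R^2\le2$, then $m=0$ is admissible.
\end{lemma}

\pf
1. We have $\omega_R(m)\ge(m/R-R/2)^2$ for $m\ge R^2/2$. The function
$\omega_R$ is lower semicontinuous, by Fatou's Lemma and the compactness of the
embedding of $H^1(D_R)$ in $L^2(D_R)$. So the minimum is attained. For $m=0$
and $\phi=e^{-r^2/4}$, an integration by parts shows that the numerator in
(\ref{omegaR}) equals the denominator plus $R\phi(R)\phi'(R)$. This last term
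is negative, so $\omega_R(0)<1$.

\smallskip
\noindent
2. Let $m$ be a minimizer. For $m+\varepsilon>0$, we use $r^\varepsilon f$ as
a trial function for $\omega_R(m+\varepsilon)\ge\lambda$. After an integration
by parts that uses the equation for $f$, we obtain
\[
2\varepsilon^2\int_0^Rr^{2\varepsilon-1}f^2\,dr
+2\varepsilon\int_0^Rr^{2\varepsilon}pf^2\,dr\ge0 .
\]
If $m>0$, both signs of $\varepsilon$ are allowed. Then $\int_0^Rpf^2\,dr=0$,
while $f(0)=0$. If $m=0$, we divide by $\varepsilon>0$ and use
$2\varepsilon\int_0^Rr^{2\varepsilon-1}f^2\,dr\to f(0)^2$. In both cases we
obtain (\ref{adm}).

\smallskip
\noindent
3. For $m=0$, the function $(rf_r)_r=r(r^2/4-\lambda)f$ changes sign at most
once, from negative to positive, and $rf_r$ vanishes at both endpoints. Hence
$f$ is decreasing, and
\[
-2\int_0^Rpf^2\,dr=\int_0^Rrf^2\,dr\le\tfrac12R^2f(0)^2 .
\]
This gives (\ref{adm}) if $R^2\le2$. $\Box$

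\medskip
We now define, for $0<r\le R$,
\[
a=-\frac1r,\qquad w=\frac{f_r}{f},\qquad
\eta=-\frac2{f^2}\int_r^Rp(s)f(s)^2\,ds,\qquad g=w-\eta p .
\]
We regard these as functions of $t=R-r$, and a prime denotes $d/dt=-d/dr$. A
direct computation shows that they satisfy (\ref{system}). They are smooth at
$t=0$, where $\eta$ and $g$ vanish.

\begin{proposition}\label{prop-disc}
Let $m$ be admissible. Then $0<\eta<1$ and $g>0$ for $0<r<R$, and $g$ is
bounded.
\end{proposition}

\pf
1. If $m=0$, then $p<0$, and so $\eta>0$. If $m>0$, then $\eta f^2$ vanishes
at both endpoints by (\ref{adm}). Its derivative in $t$ is $-2pf^2$, and $p$
is increasing in $t$. So again $\eta>0$.

\smallskip
\noindent
2. The function $v=w-p$ is $\mathcal O(r)$ as $r\to0$. From (\ref{system}), we
find
\[
\frac d{dr}(rf^2v)=rf^2(v^2+1-\lambda),\qquad
\frac d{dr}\big((1-\eta)f^2\big)=2vf^2 .
\]
The first equation gives $v>0$ on $(0,R]$. The limit of $(1-\eta)f^2$ at $r=0$
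is the nonnegative quantity in (\ref{adm}), so the second equation gives
$\eta<1$.

If $m>0$, this limit is zero, and hence $1-\eta=\mathcal O(r^2)$. Thus
$g=v+(1-\eta)p=\mathcal O(r)$. If $m=0$, both $w$ and $p$ are $\mathcal O(r)$.
In both cases, $g$ is bounded.

\smallskip
\noindent
3. Where $p\ge0$, we have $g\ge v>0$. Where $p<0$ and $w\ge0$, we have
$g\ge-\eta p>0$. It remains to consider a maximal open interval
$J\subset(0,R)$ on which $w<0$. On $J$, we have $p<w<0$ and $|p|\le r/2$.

We put $G=p^2-w^2+\lambda-\eta$. Equations (\ref{system}) and (\ref{gprime})
give
\begin{equation}\label{GG}
(rf^2g)'=rf^2G,\qquad
(f^2G)'=f^2\Big(4(p-\lambda w)+\frac2r\,(p^2-w^2)\Big).
\end{equation}
On $J$, we have $v=|p|-|w|$. Since $\lambda<1$, it follows that
$p-\lambda w\le-v$. We also have $p^2-w^2=v(|p|+|w|)\le rv$. Hence
\[
(f^2G)'\le-2vf^2<0\quad\mbox{on }J .
\]
So $G$ has at most one zero in $J$, and there it passes from positive to
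negative values as $t$ increases. By the first equation in (\ref{GG}), the
value of $rf^2g$ at any point of $J$ is strictly greater than the smaller of
its two endpoint values. These endpoint values are nonnegative: they vanish at
$r=0$ and at $r=R$, and at any other endpoint $w=0$ and $p<0$. Therefore $g>0$
on $J$. $\Box$

\begin{thebibliography}{99}

\bibitem{BFT} G.\ Barbatis, S.\ Filippas, A.\ Tertikas, A unified approach to
improved $L^p$ Hardy inequalities with best constants, {\it Trans.\ Amer.\
Math.\ Soc.} {\bf 356} (2004).

\bibitem{Bon} V.\ Bonnaillie, On the fundamental state energy for a
Schr\"odinger operator with magnetic field in domains with corners,
{\it Asymptot.\ Anal.} {\bf 41} (2005).

\bibitem{BD} V.\ Bonnaillie-No\"el, M.\ Dauge, Asymptotics for the low-lying
eigenstates of the Schr\"odinger operator with magnetic field near corners,
{\it Ann.\ Henri Poincar\'e} {\bf 7} (2006).

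\bibitem{BDMV} V.\ Bonnaillie-No\"el, M.\ Dauge, D.\ Martin, G.\ Vial,
Computations of the first eigenpairs for the Schr\"odinger operator with
magnetic field, {\it Comput.\ Methods Appl.\ Mech.\ Engrg.} {\bf 196} (2007).

\bibitem{BF} V.\ Bonnaillie-No\"el, S.\ Fournais, Superconductivity in domains
with corners, {\it Rev.\ Math.\ Phys.} {\bf 19} (2007).

\bibitem{BFKR} V.\ Bonnaillie-No\"el, S.\ Fournais, A.\ Kachmar, N.\ Raymond,
Discrete spectrum of the magnetic Laplacian on perturbed half-planes,
{\it Bull.\ London Math.\ Soc.} {\bf 56} (2024).

\bibitem{CLPS} B.\ Colbois, C.\ L\'ena, L.\ Provenzano, A.\ Savo, Geometric
bounds for the magnetic Neumann eigenvalues in the plane, {\it J.\ Math.\
Pures Appl.} {\bf 179} (2023).

\bibitem{CR} M.\ Correggi, N.\ Rougerie, On the Ginzburg-Landau functional in
the surface superconductivity regime, {\it Commun.\ Math.\ Phys.} {\bf 332}
(2014).

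\bibitem{DH} M.\ Dauge, B.\ Helffer, Eigenvalues variation I: Neumann problem
for Sturm-Liouville operators, {\it J.\ Differential Equations} {\bf 104}
(1993).

\bibitem{EKP} T.\ Ekholm, H.\ Kova\v{r}\'ik, F.\ Portmann, Estimates for the
lowest eigenvalue of magnetic Laplacians, {\it J.\ Math.\ Anal.\ Appl.}
{\bf 439} (2016).

\bibitem{ELP} P.\ Exner, V.\ Lotoreichik, A.\ P\'erez-Obiol, On the bound
states of magnetic Laplacians on wedges, {\it Rep.\ Math.\ Phys.} {\bf 82}
(2018).

\bibitem{FH} S.\ Fournais, B.\ Helffer, {\it Spectral Methods in Surface
Superconductivity}, Birkh\"auser, 2010.

\bibitem{HM} B.\ Helffer, A.\ Morame, Magnetic bottles in connection with
superconductivity, {\it J.\ Funct.\ Anal.} {\bf 185} (2001).

\bibitem{HS} P.\ D.\ Hislop, E.\ Soccorsi, Edge currents for quantum Hall
systems, I.\ One-edge, unbounded geometries, {\it Rev.\ Math.\ Phys.} {\bf 20}
(2008).

\bibitem{Jad} H.\ T.\ Jadallah, The onset of superconductivity in a domain
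with a corner, {\it J.\ Math.\ Phys.} {\bf 42} (2001).

\bibitem{Pan} X.-B.\ Pan, Upper critical field for superconductors with edges
and corners, {\it Calc.\ Var.\ Partial Differential Equations} {\bf 14}
(2002).

\end{thebibliography}

\end{document}
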